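\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Proof of Consistency for Nodewise Regression in Large Portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
This paper gives a short, self-contained proof of the theorem of Callot, Caner,
\"Onder and Ula\c{s}an that nodewise regression consistently estimates the
variance of a large global minimum variance portfolio, at their rate. We compare
each Lasso solution with the true row of the precision matrix multiplied by the
\emph{estimated} residual variance. One inequality then does the work of the
separate analyses of coefficients and residual variances in earlier proofs. The
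results on Markowitz portfolios, weights and risk follow in a few lines, the last
two with faster rates. We state two conditions that the printed theorem leaves
out, a lower bound on the penalty and a limit on the growth of the number of
assets, and show that it is false without either.}
\end{abstract}

\section{Introduction}

The variance and the weights of an optimal portfolio depend on the precision
matrix of returns, which is hard to estimate when the number of assets, $p$,
exceeds the number of observations, $n$. \citet{callot21} estimate it by the
nodewise Lasso of \citet{mb06}. Their main result, Theorem 3.1, is that the
resulting estimate of the global minimum variance has relative error
$O_p(s\sqrt{\log p/n})$ for weakly dependent returns, where $s$ is the row
sparsity of the precision matrix. The difficulty lies in bounding the $\ell_1$
error of every row of the estimated precision matrix.

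The established route to such a bound is due to \citet{vdg14}, and is followed by
\citet{jvdg17} and \citet{ck18}. It has three stages: an oracle inequality for the
regression coefficients, a second analysis for the residual variances, and a
perturbation bound for their ratio. For time series, \citet{chang18},
\citet{asw23} and \citet{cmv23} study nodewise regression under various dependence
conditions. With mixing data and exponential-type tails, the usual probabilistic
tool is the Bernstein inequality of \citet{mpr11}, whose proof rests on a
Cantor-type blocking construction.

This paper makes three contributions. First, we replace the three stages by one.
If $\hat C_j$ is the coefficient vector of the $j$th regression and $\hat\tau_j^2$
is its residual variance estimate, we bound $\hat C_j-\hat\tau_j^2\Theta_j$, where
$\Theta_j$ is the true row. The $j$th coordinate of this vector is the relative
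error of $\hat\tau_j^2$, so the residual variance needs no argument of its own.
Second, we prove the one concentration bound that is needed directly, with blocks
of a single length. The proof therefore imports no oracle inequality and no
concentration theorem. Finally, we observe that bounded eigenvalues force bounded
gross exposure. This shortens the portfolio calculations and removes a factor
$\sqrt s$ from the rate for the weights and a factor $s$ from the rate for the risk.

The printed theorem needs two repairs. It bounds the penalties only from above,
and it limits $p$ only through the sparsity condition. Appendix B gives a
counterexample for each omission. We require the penalty constant to be large
enough, as is customary for the Lasso, and we add a growth condition that is weaker
than the one the inequality of \citet{mpr11} would demand. Otherwise the
assumptions and the rate are those of \citet{callot21}.

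Section 2 defines the estimator and compares our argument with earlier ones.
Section 3 states the assumptions and the theorems, and Section 4 concludes. The
proofs are in Appendix A.

\section{The Nodewise Lasso}

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the usual vector
norms. For a matrix, $\|\cdot\|_\infty$ is the largest absolute entry. The $j$th
unit vector is $e_j$ and the vector of ones is $1_p$. A subscript $-j$ deletes
coordinate $j$, and a subscript $S$ keeps the coordinates in the set $S$.

The excess returns $r_t\in\mathbb R^p$, $p\ge2$, have mean $\mu$ and covariance
matrix $\Sigma$, with $\|\mu\|_\infty=O(1)$. Their law may change with $n$. Set
\[
x_t:=r_t-\mu,\qquad \hat\mu:=\frac1n\sum_{t=1}^n r_t,\qquad
\hat\Sigma:=\frac1n\sum_{t=1}^n(r_t-\hat\mu)(r_t-\hat\mu)',\qquad
h:=\sqrt{\frac{\log p}{n}} .
\]

\subsection{The Precision Matrix}

Let $\Theta:=\Sigma^{-1}$, and let $\Theta_j$ be its $j$th row, written as a column.
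The error in the population regression of $x_{tj}$ on $x_{t,-j}$ is
\begin{equation}\label{eta}
\eta_{tj}=\Theta_j'x_t/\Theta_{jj},
\end{equation}
because this variable has coefficient one on $x_{tj}$ and is uncorrelated with
$x_{t,-j}$. Let $s$ be the largest number of nonzero entries in a row of
$\Theta$.\footnote{\citet{callot21} count the off-diagonal entries, $\bar s=s-1$.
The two have the same order unless $\Theta$ is diagonal, in which case their rates
have to be read with $\bar s=1$.}

\subsection{The Estimator}

Let $\hat\gamma_j$ be the Lasso coefficients, with penalty $\lambda_j$, in the
regression of the demeaned return of asset $j$ on the other demeaned returns. Let
$\hat C_j\in\mathbb R^p$ equal $1$ in position $j$ and $-\hat\gamma_j$ elsewhere.
Equivalently,
\begin{equation}\label{lasso}
\hat C_j\in\operatorname*{argmin}_{c:\ c_j=1}\
\bigl\{c'\hat\Sigma c+2\lambda_j\|c_{-j}\|_1\bigr\},
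\end{equation}
and any minimizer may be used. The nodewise estimator $\hat\Theta$ has rows
$\hat\Theta_j'$, where
\begin{equation}\label{tau}
\hat\Theta_j:=\hat C_j/\hat\tau_j^2,\qquad
\hat\tau_j^2:=\hat C_j'\hat\Sigma\hat C_j+\lambda_j\|\hat\gamma_j\|_1 .
\end{equation}

\subsection{Comparison with Earlier Proofs}

With $\gamma_j$ and $\tau_j^2$ the population coefficients and error variance, the
established argument ends with
\[
\|\hat\Theta_j-\Theta_j\|_1\le
\|\hat\gamma_j-\gamma_j\|_1/\hat\tau_j^2
+(1+\|\gamma_j\|_1)\,|\hat\tau_j^{-2}-\tau_j^{-2}| .
\]
Since $\|\gamma_j\|_1$ can be of order $\sqrt s$, one has to estimate $\tau_j^2$ at
the finer rate $\sqrt s\,h$. This is done by a four-term expansion of
$\hat\tau_j^2$, which uses the prediction error and the $\ell_1$ error of the Lasso,
a bound on $\|\gamma_j\|_1$, and concentration of $\sum_t\eta_{tj}^2$. See
\citet[Lemma 5.3]{vdg14} and, for time series, \citet[Lemma B.6]{asw23}. Our proof
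has no counterpart of this expansion, and $\gamma_j$ never appears in it. The only
thing we need to know in advance about $\hat\tau_j^2$ is that it is at most
$\hat\Sigma_{jj}$.\footnote{The version of \citet{callot21} at our disposal lacks
its appendix. The comparison is with the nodewise arguments on which its main text
builds.}

The other ingredients are known. The optimality identity (\ref{kkt}) below is in
\citet[Section 2.1.1]{vdg14} and \citet{jvdg17}. It shows that $\hat\Theta_j$ solves
the column-wise problem of \citet{ll15}, with an unpenalized diagonal and the random
penalty $\lambda_j/\hat\tau_j^2$. Those authors also compare their estimator
directly with $\Theta_j$, but with a fixed penalty and an irrepresentability
condition. The cone argument is that of \citet{brt09}, and the passage from
$\hat\Sigma$ to $\Sigma$ is that of \citet{vdgb09}. The concentration lemma combines
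the independent blocks of \citet{yu94}, used for the Lasso by \citet{wlt20}, with a
covariance bound of the type of \citet{davydov68} and the classical truncation for
semiexponential tails \citep{borovkov00}. What we have not found elsewhere is the
comparison of $\hat C_j$ with $\hat\tau_j^2\Theta_j$.

\section{Consistency in Large Portfolios}

\subsection{Assumptions}

Let $\beta_k$ be the total variation distance between the joint law of
$(r_t)_{t\le0}$ and $(r_t)_{t\ge k}$ and the product of their laws. All constants
below are positive and do not depend on $n$ or $p$.

\medskip\noindent
{\bf Assumption 1.} {\it The sequence $(r_t)$ is strictly stationary, and
$\beta_k\le\exp(-K_1k^{\Xi_1})$ for $k\ge1$.}

\medskip\noindent
{\bf Assumption 2.} {\it The eigenvalues of $\Sigma$ lie in $[\kappa,\Lambda]$,
where $\kappa\le1\le\Lambda$.}

\medskip\noindent
{\bf Assumption 3.} {\it For some $\Xi_2,\Xi_3\in(0,2]$ and all $j$,
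\[
\E\exp(K_2|x_{tj}|^{\Xi_2})\le K_3,\qquad \E\exp(K_2|\eta_{tj}|^{\Xi_3})\le K_3 .
\]}

\noindent
{\bf Assumption 4.} {\it $s\sqrt{\log p/n}=o(1)$.}

\medskip
These are the four assumptions of \citet{callot21}. As in \citet{chang18}, from whom
they adapt the first three, we impose them on returns centered at the population
mean and place the tail exponents inside the exponential. To state the two
remaining conditions, let $q$ be the least positive integer with
$\beta_q\le n^{-2}$, so that $q=O((\log n)^{1/\Xi_1})$. Define $a\in(0,1]$ by
$1/a=1/\Xi_2+1/\xi$, where $\xi:=\min(\Xi_2,\Xi_3)$.

\medskip\noindent
{\bf Assumption 5.} {\it (i) $C_0h\le\min_j\lambda_j$ and $\max_j\lambda_j=O(h)$,
where $C_0$ is a sufficiently large constant that depends only on the constants in
Assumptions 1--3. (ii) $q^4(\log p)^{2/a-1}=o(n)$.}

\medskip
The penalties in (i) may depend on the data. Condition (ii) holds whenever $p$ is
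polynomial in $n$, and more generally when $\log p=O(n^\varrho)$ with
$\varrho<a/(2-a)$. For independent returns with $\Xi_2=\Xi_3=2$ it follows from
Assumption 4. Growth conditions are also imposed by
\citet[Proposition 1]{chang18} and \citet[Assumption 3]{cmv23}. A union bound over
the inequality of \citet[Theorem 1]{mpr11} would require
$(\log p)^{2/a+2/\Xi_1-1}=O(n)$, which implies (ii). Neither (i) nor (ii) can be
dropped (Appendix B), though we do not claim that the exponent in (ii) is optimal.

\subsection{Portfolio Variance}

Define
\[
A:=1_p'\Theta1_p/p,\qquad B:=1_p'\Theta\mu/p,\qquad D:=\mu'\Theta\mu/p .
\]
For these and all other portfolio quantities, a hat means that $(\Theta,\mu)$ is
replaced by $(\hat\Theta,\hat\mu)$ in the defining formula.

\subsubsection{The Global Minimum Variance Portfolio}

Subject to $w'1_p=1$, the variance $w'\Sigma w$ is minimized by
$w_u:=\Theta1_p/(pA)$, and the minimum is $\Phi_G:=1/(pA)$. The main theorem is the
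following.

\begin{theorem}\label{t1}
Under Assumptions 1--5,
\[
\Bigl|\frac{\hat\Phi_G}{\Phi_G}-1\Bigr|=O_p\bigl(s\sqrt{\log p/n}\bigr)=o_p(1).
\]
\end{theorem}

\subsubsection{The Markowitz Portfolio}

\citet{markowitz52} adds the constraint $w'\mu=\rho_1$. The optimal weights and
variance are then
\[
w^*:=\frac{D-\rho_1B}{AD-B^2}\,\frac{\Theta1_p}{p}
+\frac{\rho_1A-B}{AD-B^2}\,\frac{\Theta\mu}{p},
\qquad
\Psi_{OPV}:=\frac{A\rho_1^2-2B\rho_1+D}{p\,(AD-B^2)} .
\]
In every statement about this portfolio we assume, with \citet{callot21}, that
$\rho_1=O(1)$ and $AD-B^2\ge C_1>0$.

\begin{theorem}\label{t2}
Under Assumptions 1--5,
$|\hat\Psi_{OPV}/\Psi_{OPV}-1|=O_p\bigl(s\sqrt{\log p/n}\bigr)$.
\end{theorem}

This is their Theorem 3.2. Their additional lower bound on
$A\rho_1^2-2B\rho_1+D$ is not needed.

\subsection{Portfolio Weights and Risk}

\begin{theorem}\label{t3}
Under Assumptions 1--5, for $w=w_u$ and for $w=w^*$, we have $\|w\|_1=O(1)$ and
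\[
\|\hat w-w\|_1=O_p\bigl(s\sqrt{\log p/n}\bigr),\qquad
|\hat w'(\hat\Sigma-\Sigma)\hat w|=O_p\bigl(\sqrt{\log p/n}\bigr).
\]
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Theorems 3.3--3.6 of \citet{callot21} give the rates $s^{3/2}h$ for the
weights and $sh$ for the risk, under the stronger condition $s^{3/2}h=o(1)$.
\item Their rates allow for a gross exposure $\|w\|_1$ of order $\sqrt s$.
Theorem \ref{t3} shows that the exposure cannot grow under these assumptions,
even when $s$ does.
\end{enumerate}

\section{Conclusion}

The portfolio results for nodewise regression follow from one deterministic
inequality and one Chernoff bound. The inequality becomes short when the Lasso
solution is compared with the true row on the estimated scale. It uses the data
only through $\|\hat\Sigma-\Sigma\|_\infty$ and $\|\hat\Sigma\Theta-I\|_\infty$, so
it applies to any sampling scheme in which these two quantities can be bounded.

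\appendix
\section{Proofs}

Set
\[
\varepsilon:=\max\bigl\{\|\hat\Sigma-\Sigma\|_\infty,\
\|\hat\Sigma\Theta-I\|_\infty\bigr\},\qquad
\Delta:=\max_j\|\hat\Theta_j-\Theta_j\|_1 .
\]

\begin{lemma}\label{l1}
Under Assumption 2, if $\lambda_j>0$ and
$4\Lambda\varepsilon\le\lambda_j\le\kappa/(32s)$, then $\hat\tau_j^2>0$ and
$\|\hat\Theta_j-\Theta_j\|_1\le32s\lambda_j/\kappa^2$.
\end{lemma}

\begin{proof}
Write $c=\hat C_j$, $\lambda=\lambda_j$ and $\hat\tau=\hat\tau_j$. By optimality in
(\ref{lasso}), $(\hat\Sigma c)_k=-\lambda z_k$ for $k\ne j$, where $|z_k|\le1$ and
$z_kc_k=|c_k|$. Hence $c'\hat\Sigma c=(\hat\Sigma c)_j-\lambda\|c_{-j}\|_1$, that
is, $(\hat\Sigma c)_j=\hat\tau^2$. With $z_j:=0$,
\begin{equation}\label{kkt}
\hat\Sigma c=\hat\tau^2e_j-\lambda z .
\end{equation}
Comparing $c$ with $e_j$ in (\ref{lasso}) gives
$\hat\tau^2\le\hat\Sigma_{jj}\le\Lambda+\varepsilon\le2\Lambda$, so
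$\hat\tau^2\varepsilon\le\lambda/2$.

Now let $d:=c-\hat\tau^2\Theta_j$. By (\ref{kkt}),
\begin{equation}\label{key}
\hat\Sigma d=-\lambda z-\hat\tau^2(\hat\Sigma\Theta_j-e_j),
\end{equation}
and the last term has entries at most $\lambda/2$ in absolute value. Let $S$ be the
support of $\Theta_j$, which contains $j$. Outside $S$ we have $d_k=c_k$, so
$z'd\ge\|d\|_1-2\|d_S\|_1$. Multiplying (\ref{key}) by $d'$ therefore gives
\begin{equation}\label{basic}
d'\hat\Sigma d+\tfrac{\lambda}{2}\|d\|_1\le2\lambda\|d_S\|_1
\le2\lambda\sqrt s\,\|d\|_2 .
\end{equation}
Both terms on the left are nonnegative. The second yields
$\|d\|_1\le4\sqrt s\|d\|_2$. Since $16s\varepsilon\le\kappa/2$, the first then
satisfies
\[
d'\hat\Sigma d\ge\kappa\|d\|_2^2-\varepsilon\|d\|_1^2\ge\tfrac\kappa2\|d\|_2^2 .
\]
So (\ref{basic}) gives $\|d\|_2\le4\lambda\sqrt s/\kappa$, and
$\|d\|_1\le16s\lambda/\kappa\le1/2$.

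Finally, $\hat\tau^2\Theta_{jj}=1-d_j\ge1/2$ and $\Theta_{jj}\le1/\kappa$, so
$\hat\tau^2\ge\kappa/2$. The claim follows from
$\hat\Theta_j-\Theta_j=d/\hat\tau^2$.
\end{proof}

\begin{lemma}\label{l2}
Let Assumptions 1 and 5(ii) hold. Let $\mathcal F$ be a set of at most $8p^2$
functions with $\E f(r_t)=0$ and $\E\exp(2K_4|f(r_t)|^a)\le K_5$. There is a
constant $K_6$, depending only on $K_1,\Xi_1,K_4,K_5$ and $a$, such that for every
$L>0$,
\[
\Prob\Bigl(\max_{f\in\mathcal F}\frac1n\sum_{t=1}^nf(r_t)>2Lh\Bigr)
\le16\,p^{2+K_6-L}+O(1/n).
\]
\end{lemma}

\begin{proof}
Define $M$ by $2K_4M^a=3\log(np)$. By Assumption 5(ii), and because $q$ is at most
a power of $\log n$, we have $q^4(\log np)^{2/a-1}=o(n)$. So for large $n$,
\begin{equation}\label{small}
hq^2\le1,\qquad hqM^{1-a}\le K_4 .
\end{equation}
Fix $f$ and write $Y_t=f(r_t)$. The constants implied below do not depend on $f$.

\emph{One block.} Let $U$ be the sum of $Y_t$ over a block of $b\le q$ consecutive
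dates. The joint law of $(Y_0,Y_k)$ minus the product of its marginals is a signed
measure $\nu$ with $\int d|\nu|\le2\beta_k$. By the Cauchy--Schwarz inequality,
\[
|\E Y_0Y_k|=\Bigl|\int uv\,d\nu\Bigr|\le(2\beta_k)^{1/2}(2\E Y_0^4)^{1/2}.
\]
This is summable in $k$, so $\E U^2=O(b)$.

Let $G$ be the event that $|Y_t|\le M$ throughout the block. On $G$ we have
$hb|Y_t|\le K_4|Y_t|^a$ by (\ref{small}). The function $g(u):=|u|^3e^{|u|}$ is
convex, so on $G$,
\[
g(hU)\le\frac1b\sum_tg(hbY_t)\le h^3b^2\sum_t|Y_t|^3e^{K_4|Y_t|^a}.
\]
The right side has expectation $O(h^3b^3)$, which is $O(h^2b)$ by (\ref{small}).
Since $e^u\le1+u+u^2/2+g(u)$ and $1+u+u^2/2\ge0$,
\begin{equation}\label{mgf}
\E[e^{hU}\mathbf 1_G]\le1+\tfrac12h^2\E U^2+\E[g(hU)\mathbf 1_G]\le\exp(K_6h^2b).
\end{equation}

\emph{All blocks.} Cut $\{1,\dots,n\}$ into consecutive blocks of length $q$, the
last possibly shorter. Suppose first that the odd-numbered blocks of $(r_t)$ are
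independent. By Markov's inequality, (\ref{mgf}) and $nh^2=\log p$, the sum of
$Y_t$ over these blocks exceeds $Lnh$ with probability at most
\[
n\,\Prob(|Y_0|>M)+e^{(K_6-L)nh^2}\le K_5n^{-2}p^{-3}+p^{K_6-L}.
\]
Add this over $f\in\mathcal F$. Applying the definition of $\beta_q$ to one block at
a time shows that the true joint law of the odd blocks is within
$n\beta_q\le1/n$ of the product of their laws in total variation. So removing the
independence costs at most $1/n$, once for the whole union. The even blocks are
treated in the same way.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $y_t:=(x_t',x_t'\Theta)'\in\mathbb R^{2p}$. We apply Lemma \ref{l2} to the
variables $\pm y_{tl}$ and $\pm(x_{tk}y_{tl}-\E x_{tk}y_{tl})$, of which there are
$4p+4p^2\le8p^2$. By (\ref{eta}), $|\Theta_j'x_t|\le|\eta_{tj}|/\kappa$, so every
$y_{tl}$ satisfies a bound as in Assumption 3 with exponent $\xi\ge a$. The moment
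condition of the lemma then follows from Young's inequality
$|uv|^a\le|u|^{\Xi_2}+|v|^{\xi}$ and the Cauchy--Schwarz inequality.

Let $Z$ be the maximum in Lemma \ref{l2}. The sample covariance of $x_t$ and $y_t$
is $n^{-1}\sum_tx_ty_t'-\bar x\bar y'=[\hat\Sigma,\hat\Sigma\Theta]$, while
$\E x_ty_t'=[\Sigma,I]$. Hence $\varepsilon\le Z+Z^2$ and
$\|\hat\mu-\mu\|_\infty\le Z$. Letting $L$ be large in the lemma gives
\begin{equation}\label{noise}
\varepsilon=O_p(h),\qquad\|\hat\mu-\mu\|_\infty=O_p(h).
\end{equation}

Suppose that $p\to\infty$, and take $L=K_6+3$ and $C_0\ge16\Lambda L$. With
probability tending to one, $\varepsilon\le4Lh$. By Assumptions 4 and 5(i),
Lemma \ref{l1} then applies to every $j$, so
\begin{equation}\label{rows}
\Delta=O_p(sh).
\end{equation}
If $p$ is constant, then $\hat\Sigma^{-1}=O_p(1)$, so (\ref{key}) gives
$\|d\|_1=O_p(h)$ at once, and the last step of Lemma \ref{l1} again gives
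(\ref{rows}). Passing to subsequences, these two cases cover every sequence $p$.

Now $|\hat A-A|\le\Delta$ and $A\ge1/\Lambda$. Therefore
$\hat\Phi_G/\Phi_G-1=(A-\hat A)/\hat A=O_p(sh)$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{t2} and \ref{t3}]
For every vector $v$,
\[
\|\Theta v\|_1/p\le\|\Theta v\|_2/\sqrt p\le\|v\|_\infty/\kappa .
\]
So $u_1:=\Theta1_p/p$ and $u_2:=\Theta\mu/p$ have bounded $\ell_1$ norms, and
\[
\|\hat u_1-u_1\|_1\le\Delta,\qquad
\|\hat u_2-u_2\|_1\le\Delta\|\hat\mu\|_\infty+\|\hat\mu-\mu\|_\infty/\kappa .
\]
Both errors are $O_p(sh)$ by (\ref{noise}) and (\ref{rows}). It follows that
$A=1_p'u_1$, $B=1_p'u_2$ and $D=\mu'u_2$ are bounded and are estimated with error
$O_p(sh)$.

The same then holds for $p\Psi_{OPV}$ and for the coefficients of $u_1$ and $u_2$ in
$w_u$ and $w^*$, since each is a polynomial in $A,B,D,\rho_1$ divided by
$A\ge1/\Lambda$ or by $AD-B^2\ge C_1$. This proves $\|w\|_1=O(1)$ and
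$\|\hat w-w\|_1=O_p(sh)$. It also proves Theorem \ref{t2}, because
$p\Psi_{OPV}\ge\kappa p\|w^*\|_2^2\ge\kappa(1_p'w^*)^2=\kappa$. For the risk we use
the gross exposure bound of \citet{fzy12}:
$|\hat w'(\hat\Sigma-\Sigma)\hat w|\le\varepsilon\|\hat w\|_1^2=O_p(h)$.
\end{proof}

\section{Why Assumption 5 Cannot Be Dropped}

This appendix is not used in the proofs. Both examples satisfy Assumptions 1--4
and $\max_j\lambda_j=O(h)$.

\medskip\noindent
{\bf Small penalties.} Let the $r_t$ be independent $N(0,I_p)$ vectors with
$p=\lfloor n/2\rfloor$, so that Assumption 5(ii) holds. If all $\lambda_j=0$, then
$\hat\Theta=\hat\Sigma^{-1}$ by (\ref{kkt}). For a Wishart matrix $W$ with $m\ge p$
degrees of freedom and identity scale, $v'v/v'W^{-1}v\sim\chi^2_{m-p+1}$ for fixed
$v\ne0$ \citep[Theorem 3.2.12]{muirhead82}. Taking $W=n\hat\Sigma$ and $m=n-1$ gives
$\hat\Phi_G/\Phi_G\sim\chi^2_{n-p}/n$, which tends to $1/2$ in probability. By
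continuity, the limit is the same for positive penalties that vanish fast enough.

\medskip\noindent
{\bf Too many assets.} Let $\pi=e^{-\sqrt n}$ and $p=\lceil e^{2\sqrt n}\rceil$.
Let the $r_{tj}$ be independent and symmetric, with $|r_{tj}|=n^2$ with probability
$\pi$ and $|r_{tj}|=1$ otherwise. Then $\Sigma=(1+o(1))I$, $s=1$,
$\E\exp(|r_{tj}|^{1/4})\le e+1$ and $h\asymp n^{-1/4}$. Take any penalties with
$\lambda_j\asymp h$ uniformly in $j$. Call an asset \emph{ordinary} if all its
returns are $\pm1$. The following hold with probability tending to one.
\begin{enumerate}
\item No asset has constant returns, since $p2^{-n}\to0$. So every
$\hat\tau_j^2$ is positive.
\item At least half of the assets are ordinary, since $n\pi\to0$.
\item For each date $t$, some asset $k(t)$ returns $n^2$ at $t$ and $\pm1$ at all
other dates. This fails with probability at most
$n\exp(-p\pi(1-\pi)^{n-1}/2)\to0$.
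\end{enumerate}
In the regression for an ordinary asset $j$, consider giving asset $k(t)$ the
coefficient $(r_{tj}-\hat\mu_j)/n^2$ for each $t$, and all other assets zero. These
coefficients have $\ell_1$ norm at most $1/n$. The corresponding combination of
returns is within $1/n$ of $r_{tj}-\hat\mu_j$ at every date, so after demeaning the
mean squared residual is at most $n^{-2}$. Hence
$\hat\tau_j^2\le n^{-2}+2\lambda_j/n=O(n^{-5/4})$. For every asset,
$\lambda_j\|\hat\gamma_j\|_1\le\hat\tau_j^2$ gives
$1_p'\hat\Theta_j\ge\hat\tau_j^{-2}-\lambda_j^{-1}$. Averaging over $j$ shows that
$\hat A\to\infty$ in probability, while $A\to1$. Thus $\hat\Phi_G/\Phi_G\to0$.

\begin{thebibliography}{99}

\bibitem[Adamek et al.(2023)]{asw23}
Adamek, R., S. Smeekes, and I. Wilms (2023). Lasso inference for high-dimensional
time series. {\it Journal of Econometrics} 235. arXiv:2007.10952.

\bibitem[Bickel et al.(2009)]{brt09}
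Bickel, P., Y. Ritov, and A. Tsybakov (2009). Simultaneous analysis of Lasso and
Dantzig selector. {\it Annals of Statistics} 37.

\bibitem[Borovkov(2000)]{borovkov00}
Borovkov, A. A. (2000). Large deviation probabilities for random walks with
semiexponential distributions. {\it Siberian Mathematical Journal} 41.

\bibitem[Callot et al.(2021)]{callot21}
Callot, L., M. Caner, A. \"O. \"Onder, and E. Ula\c{s}an (2021). A nodewise
regression approach to estimating large portfolios. {\it Journal of Business and
Economic Statistics} 39. arXiv:1611.07347.

\bibitem[Caner and Kock(2018)]{ck18}
Caner, M. and A. B. Kock (2018). Asymptotically honest confidence regions for high
dimensional parameters by the desparsified conservative Lasso. {\it Journal of
Econometrics} 203. arXiv:1410.4208.

\bibitem[Caner et al.(2023)]{cmv23}
Caner, M., M. Medeiros, and G. Vasconcelos (2023). Sharpe ratio analysis in high
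dimensions: residual-based nodewise regression in factor models. {\it Journal of
Econometrics} 235. arXiv:2002.01800.

\bibitem[Chang et al.(2018)]{chang18}
Chang, J., Y. Qiu, Q. Yao, and T. Zou (2018). Confidence regions for entries of a
large precision matrix. {\it Journal of Econometrics} 206. arXiv:1603.06663.

\bibitem[Davydov(1968)]{davydov68}
Davydov, Yu. A. (1968). Convergence of distributions generated by stationary
stochastic processes. {\it Theory of Probability and Its Applications} 13.

\bibitem[Fan et al.(2012)]{fzy12}
Fan, J., J. Zhang, and K. Yu (2012). Vast portfolio selection with gross-exposure
constraints. {\it Journal of the American Statistical Association} 107.

\bibitem[Jankov\'a and van de Geer(2017)]{jvdg17}
Jankov\'a, J. and S. van de Geer (2017). Honest confidence regions and optimality in
high-dimensional precision matrix estimation. {\it TEST} 26. arXiv:1507.02061.

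\bibitem[Liu and Luo(2015)]{ll15}
Liu, W. and X. Luo (2015). Fast and adaptive sparse precision matrix estimation in
high dimensions. {\it Journal of Multivariate Analysis} 135. arXiv:1203.3896.

\bibitem[Markowitz(1952)]{markowitz52}
Markowitz, H. (1952). Portfolio selection. {\it Journal of Finance} 7.

\bibitem[Meinshausen and B\"uhlmann(2006)]{mb06}
Meinshausen, N. and P. B\"uhlmann (2006). High-dimensional graphs and variable
selection with the Lasso. {\it Annals of Statistics} 34.

\bibitem[Merlev\`ede et al.(2011)]{mpr11}
Merlev\`ede, F., M. Peligrad, and E. Rio (2011). A Bernstein type inequality and
moderate deviations for weakly dependent sequences. {\it Probability Theory and
Related Fields} 151. arXiv:0902.0582.

\bibitem[Muirhead(1982)]{muirhead82}
Muirhead, R. J. (1982). {\it Aspects of Multivariate Statistical Theory}. Wiley.

\bibitem[van de Geer and B\"uhlmann(2009)]{vdgb09}
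van de Geer, S. and P. B\"uhlmann (2009). On the conditions used to prove oracle
results for the Lasso. {\it Electronic Journal of Statistics} 3. arXiv:0910.0722.

\bibitem[van de Geer et al.(2014)]{vdg14}
van de Geer, S., P. B\"uhlmann, Y. Ritov, and R. Dezeure (2014). On asymptotically
optimal confidence regions and tests for high-dimensional models. {\it Annals of
Statistics} 42. arXiv:1303.0518.

\bibitem[Wong et al.(2020)]{wlt20}
Wong, K. C., Z. Li, and A. Tewari (2020). Lasso guarantees for $\beta$-mixing
heavy-tailed time series. {\it Annals of Statistics} 48. arXiv:1708.01505.

\bibitem[Yu(1994)]{yu94}
Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing
sequences. {\it Annals of Probability} 22.

\end{thebibliography}

\end{document}
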